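# Sharp degrees for the Betti numbers of parametric numerical and affine semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart, Goodrick and Woods proved that the Betti numbers of a semigroup generated by polynomials in $n$ are eventually quasi-polynomial, and asked how large their degrees can be. For numerical semigroups with $k$ generators of degree $d$, we show that the largest degree of each of $\beta_1,\dots,\beta_{k-1}$ is exactly $d-\lceil d/\lfloor k/2\rfloor\rceil$. For affine semigroups in $\mathbb N^m$ with $m\ge2$ and $k\ge 2m$, it is exactly $m(m-1)d$. The upper bounds come from inequalities that hold for every semigroup. In particular, for fixed embedding dimension $k$, the largest value of each of these Betti numbers at multiplicity $N$ has order $N^{1-1/(k-2)}$. This improves the bounds of Elias–Robbiano–Valla and Valla by a power of $N$ and proves a conjecture of Moscariello and Sammartano.

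## 1. Introduction

Fix a field $K$. Let $a_1,\dots,a_k\in\mathbb N^m$ be nonzero, let $A$ be the matrix with these columns, and let $S=A\mathbb N^k$. Write $\beta_i(S)$ for the $i$-th Betti number of $K[S]$ over $K[x_1,\dots,x_k]$, and put $\beta(S)=\sum_i\beta_i(S)$. Then $\beta_1$ is the size of a minimal presentation, and for a numerical semigroup $\beta_{k-1}$ is the type. Constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $k$.

A *parametric family* is $S_n=\langle f_1(n),\dots,f_k(n)\rangle$, where the $f_j:\mathbb N\to\mathbb N^m$ are nonzero polynomial maps with integer coefficients. Bogart, Goodrick and Woods [BGW, Theorems 1.2 and 1.5] proved that each $\beta_i(S_n)$ agrees with a quasi-polynomial for large $n$. They proved the same for the type and several other invariants of numerical semigroups. Their method gives no bound on the degrees.

### Previous results

The best results we know of concern $m=1$.

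* For shifted families the Betti numbers are eventually periodic (Vu [Vu]). For linear families $\beta_1$ is eventually periodic (Kerstetter–O'Neill [KO]).
* Section 5 of [BGW] gives $\deg\beta_i\le\sum_j\deg f_j$ and $\deg\beta_1\le\min_j\deg f_j$. Let $g(d)$ be the largest degree of $\beta_1$ when all generators have degree $d$. Using Bresinsky's examples [Br], it is shown there that $d/2\le g(d)\le d$ for even $d$. Question 5.6 of [BGW] asks for $g(d)$. Question 5.7 asks for a bound on $\deg\beta_i$ independent of $k$.
* For embedding dimension $k$ and multiplicity $N$, Valla [Va] bounds all Betti numbers by those of the very compressed lexsegment ideal of colength $N$ in $k-1$ variables. The bound for $\beta_1$ is due to Elias–Robbiano–Valla [ERV], and that for the type to Elias–Geramita–Valla; see [MS1, §§1–2]. For fixed $k$ these bounds have order $N^{1-1/(k-1)}$. They imply $\deg\beta_i\le d-\lceil d/(k-1)\rceil$ with $d=\min_j\deg f_j$. This already answers Question 5.7 qualitatively, although it is not noted in [BGW].
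* For fixed $k\ge4$ and large $N$, Moscariello and Sammartano showed that the bound for $\beta_1$ is not attained [MS1, Theorem 1.2]. They conjectured the same for the type [MS1, Conjecture 5.3]. The conjecture is listed as open in the 2026 version of [MS2].
* For $k=4$, the largest $\beta_1$ is conjectured to be $\lfloor2+2\sqrt N\rfloor$ [EHOOP, Conjecture 7.1]. Chomicz [Ch] proved that for $k=4$ the type and $\beta_1$ bound each other linearly.

### New results

**Theorem 1 (sharp degrees).** Let $k\ge3$, $d\ge1$ and $1\le i\le k-1$.

**(a)** Among parametric families in $\mathbb N$ whose $k$ generators all have degree at most $d$, the largest degree of $\beta_i(S_n)$ is
$$d-\Big\lceil\frac{d}{\lfloor k/2\rfloor}\Big\rceil .$$
It is attained with all generators of degree exactly $d$.

**(b)** Among families in $\mathbb N$ in which at least one of the $k$ generators has degree at most $d$, the largest degree of $\beta_i(S_n)$ is $d-\lceil d/(k-2)\rceil$.

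**(c)** Let $k\ge4$ and $1\le d_1\le\dots\le d_k$. Among families in $\mathbb N$ with $\deg f_j\le d_j$ for all $j$, the largest degree of $\beta_1(S_n)$ is
$$\max_{2\le s\le k/2}\ \min\Big\{d_1-\Big\lceil\frac{d_1}{k-s}\Big\rceil,\ d_{s+1}-\Big\lceil\frac{d_{s+1}}{s}\Big\rceil\Big\}.$$

**(d)** Let $m\ge2$. For families in $\mathbb N^m$ whose generators have coordinates of degree at most $d$, the degree of $\beta_i(S_n)$ is at most $m(m-1)d$. This is attained whenever $k\ge2m$.

In (a)–(c) the maxima are attained by families of numerical semigroups of embedding dimension $k$.

Thus **$g(d)=d-1$**. For $d\ge2$ this value is reached exactly when $k\ge2d$. The optimal bound in Question 5.7 is also $d-1$, for every $i$. Taking $i=k-1$ in (a) and (b) gives the sharp degree of the type.

The upper bounds follow from estimates that involve no parameter.

**Theorem 2 (uniform bounds).** Let $k\ge3$ and $h=\lfloor k/2\rfloor$. In (a)–(c) let $m=1$ and $a_1\le\dots\le a_k$.

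**(a)** $\beta(S)\ll a_1^{1-1/(k-2)}$.

**(b)** $\beta(S)\ll a_k^{1-1/h}(\log 2a_k)^k$.

**(c)** $\beta_1(S)\ll\max_{1\le s\le k/2}\min\{a_1^{1-1/(k-s)},\,a_{s+1}^{1-1/s}\}$.

**(d)** Let $A$ have rank $m\ge2$, and let $\Delta$ be the largest absolute value of an $m\times m$ minor. Then $\beta(S)\ll\Delta^{m-1}$ if $m\ge3$, and $\beta(S)\ll\Delta\log2\Delta$ if $m=2$.

**Theorem 3.** Fix $k\ge4$ and $1\le i\le k-1$. For all sufficiently large $N$, the largest value of $\beta_i$ over numerical semigroups of embedding dimension $k$ and multiplicity exactly $N$ is $\asymp N^{1-1/(k-2)}$.

Theorem 3 gives the order of growth in Problems 2 and 5 of [MS2], which ask for the largest number of relations and the largest type. Since $N^{1-1/(k-2)}=o(N^{1-1/(k-1)})$, it also proves [MS1, Conjecture 5.3].

## 2. An exchange lemma

A *factorization* of $\lambda\in S$ is a vector $u\in\mathbb N^k$ with $Au=\lambda$. Let $\mathbf 1_F$ be the indicator vector of $F\subseteq[k]=\{1,\dots,k\}$. The squarefree divisor complex of $\lambda$ is
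$$\Sigma(\lambda)=\{F\subseteq[k]:\lambda-A\mathbf 1_F\in S\}.$$
Its faces are the subsets of supports of factorizations of $\lambda$. We use the formula of Bruns and Herzog [BH]:
$$\beta_i(S)=\sum_{\lambda\in S}\dim_K\widetilde H_{i-1}(\Sigma(\lambda);K).\tag{1}$$

Call $\lambda$ *critical* if for each $i\in[k]$ some facet (maximal face) of $\Sigma(\lambda)$ omits $i$. If $\lambda$ is not critical, then $\Sigma(\lambda)$ is a cone and has no reduced homology. Hence
$$\beta(S)\le2^k\cdot\#\{\text{critical elements}\}.\tag{2}$$

Call $u\in\mathbb N^k$ *standard* if it is the lexicographically least factorization of $Au$. Put
$$D_i=\{u\text{ standard}:Au-a_i\notin S\}.$$
This is the usual staircase diagram of the Apéry set of $a_i$.

**Lemma 4.** If $u\in D_i$, then $u_i=0$, and every $v\in\mathbb N^k$ with $v\le u$ coordinatewise lies in $D_i$. If $u,v\in D_i$ and $Au-Av\in\mathbb Za_i$, then $u=v$. In particular, $|D_i|\le a_i$ when $m=1$.

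*Proof.* Clearly $u_i=0$. Let $v\le u$. If $v'$ were a lexicographically smaller factorization of $Av$, then $v'+u-v$ would be a smaller factorization of $Au$. If $Av-a_i\in S$, then $Au-a_i\in S$. So $v\in D_i$.

For the second claim we may assume $Au-Av=ca_i$ with $c\ge0$. Since $Au-a_i\notin S$, we have $c=0$. Then $u=v$, because both are standard. ∎

For each critical $\lambda$ and each $i\in[k]$, choose a facet $F_i$ of $\Sigma(\lambda)$ with $i\notin F_i$. Let $u^i(\lambda)$ be the standard factorization of $\lambda-A\mathbf 1_{F_i}$, and put
$$w^i(\lambda)=u^i(\lambda)+\mathbf 1_{F_i}.$$
Since $F_i$ is maximal, $u^i(\lambda)\in D_i$, and $w^i(\lambda)$ is a factorization of $\lambda$ with support exactly $F_i$. These vectors are analogues of the rows of Moscariello's RF-matrices [Mo], and of the lattice points on a maximal lattice-free simplex [SS].

For $i\ne j$ define
$$L_{ij}=\{l\in[k]\setminus\{j\}:\ w^i_l(\lambda)>w^j_l(\lambda)\}.$$
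As $w^i_i=0$, the sets $L_{ij}$ and $L_{ji}$ are disjoint subsets of $[k]\setminus\{i,j\}$. Therefore
$$|L_{ij}|+|L_{ji}|\le k-2.\tag{3}$$

Put two critical elements in the same *class* if they have the same sets $F_i$ and $L_{ij}$ for all $i,j$. The number of classes is bounded in terms of $k$. By (2), it suffices to bound the size of one class $X$.

**Lemma 5 (exchange).** Let $\lambda,\mu\in X$ and $i\ne j$. If $u^i(\lambda)$ and $u^i(\mu)$ agree on $L_{ij}$, then they agree in coordinate $j$.

*Proof.* Suppose not. By symmetry, assume $u^i_j(\mu)>u^i_j(\lambda)$. Put
$$z=w^j(\lambda)+w^i(\mu)-w^i(\lambda).$$
Then $Az=\mu$ and $z_j>0$. Consider a coordinate $l\ne j$.

* If $w^i_l(\mu)=w^i_l(\lambda)$, then $z_l=w^j_l(\lambda)$. This is nonnegative, and it is positive for $l\in F_j$.
* Otherwise $l\in F_i$ and $l\notin L_{ij}$. Then $w^j_l(\lambda)\ge w^i_l(\lambda)$, so $z_l\ge w^i_l(\mu)>0$.

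So $z$ is a factorization of $\mu$ whose support contains $F_j\cup\{j\}$. This is impossible, because $F_j$ is a facet of $\Sigma(\mu)$. ∎

Fix $i$. Call $J\subseteq[k]\setminus\{i\}$ *free* if it can be ordered so that no $j\in J$ is preceded in $J$ by an element of $L_{ij}$. Singletons are free. For $\lambda\in X$ define the box
$$B_J(\lambda)=\{v\in\mathbb N^k:\ v\le u^i(\lambda),\ v_l=u^i_l(\lambda)\text{ for }l\notin J\}.$$
It has $\prod_{j\in J}(u^i_j(\lambda)+1)$ elements.

**Lemma 6.** If $J$ is free, then $\lambda\in X$ is determined by the coordinates of $u^i(\lambda)$ outside $J$. Consequently the boxes $B_J(\lambda)$, $\lambda\in X$, are pairwise disjoint subsets of $D_i$.

*Proof.* Suppose $u^i(\lambda)$ and $u^i(\mu)$ are different but agree outside $J$. Let $j$ be the last element of $J$ at which they differ. Each element of $L_{ij}$ lies outside $J$ or comes after $j$. So the two vectors agree on $L_{ij}$, contradicting Lemma 5.

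Thus the coordinates outside $J$ determine $u^i(\lambda)$, and hence $\lambda=A(u^i(\lambda)+\mathbf 1_{F_i})$. The boxes lie in $D_i$ by Lemma 4. ∎

**Lemma 7.** Let $m=1$. If some fixed set of $r$ coordinates of $u^i(\lambda)$ determines $\lambda\in X$, then $|X|\le k\,a_i^{1-1/(r+1)}$.

*Proof.* Let $T=a_i^{1/(r+1)}$. For each $j\ne i$, Lemmas 4 and 6 with $J=\{j\}$ show that at most $a_i/T$ elements of $X$ have $u^i_j+1>T$. For the remaining elements every coordinate takes at most $T$ values. So there are at most $T^r=a_i/T$ of them. ∎

## 3. Proof of Theorem 2

### Part (a)

Take $i=1$, and recall that $u^1_1=0$. By Lemma 7, it suffices to show that $k-3$ coordinates of $u^1$ determine $\lambda\in X$.

Suppose some $l\in\{3,\dots,k\}$ is not in $L_{12}$. Then $\{l,2\}$, in this order, is free, and Lemma 6 gives the claim.

Now suppose $L_{12}=\{3,\dots,k\}$. We show that $u^1_2$ is constant on $X$. If $2\notin F_1$, it is zero. Otherwise $F_1=\{2,\dots,k\}$, and we define $v$ by
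$$v_1=0,\qquad v_l=w^1_l(\lambda)-w^2_l(\lambda)-1\quad(l\ge2).$$
Since $w^2_2=0$, we have $v_2=u^1_2(\lambda)$. Since $L_{12}=\{3,\dots,k\}$, we have $0\le v\le u^1(\lambda)$, and so $v\in D_1$. Moreover
$$Av=w^2_1(\lambda)\,a_1-(a_2+\dots+a_k),$$
whose residue modulo $a_1$ does not depend on $\lambda$. By Lemma 4, $v$ does not depend on $\lambda$. So $u^1_2$ is constant. Since $\{3\}$ is free, coordinates $4,\dots,k$ determine $\lambda$. ∎

### Part (b)

Call $j$ *heavy for $i$* if $|L_{ij}|\ge h$. Since $2h>k-2$, inequality (3) shows that two indices cannot each be heavy for the other. By averaging, some $i$ has at most $\lfloor(k-1)/2\rfloor\le h$ heavy indices. Fix this $i$.

Order $[k]\setminus\{i\}$ with the heavy indices first. Every $j$ is then preceded by at most $h-1$ elements of $L_{ij}$. Colour the indices in order with $h$ colours, giving $j$ a colour used by none of those elements. The colour classes $J_1,\dots,J_h$, some possibly empty, are free.

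Let $T=a_k^{1/h}$. By Lemmas 4 and 6, at most $ha_k/T=hT^{h-1}$ elements of $X$ have $|B_{J_c}(\lambda)|>T$ for some $c$.

Each remaining element is determined by the coordinates of $u^i$ in $J_2\cup\dots\cup J_h$. It also satisfies $\prod_{j\in J_c}(u^i_j+1)\le T$ for every $c$. The number of $r$-tuples of positive integers with product at most $T$ is at most
$$T\Big(\sum_{1\le x\le T}1/x\Big)^r\le T(1+\log T)^r.$$
So at most $T^{h-1}(1+\log T)^k$ elements remain. ∎

### Part (c)

By (1), only elements $\lambda$ with $\Sigma(\lambda)$ disconnected contribute to $\beta_1$. Such a complex has disjoint nonempty facets $F,F'$ with $s=|F|\le|F'|\le k-s$. For these $\lambda$, choose $F_i=F$ when $i\notin F$ and $F_i=F'$ when $i\in F$. Let $X$ be a class containing such an element.

The vector $u^i$ is supported in $F_i$, and singletons are free. So $|F_i|-1$ coordinates of $u^i$ determine the elements of $X$. Lemma 7 gives $|X|\le k\,a_i^{1-1/|F_i|}$ for every $i$.

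Taking $i=1$ gives $|X|\le k\,a_1^{1-1/(k-s)}$. Taking some $i\le s+1$ outside $F$ gives $|X|\le k\,a_{s+1}^{1-1/s}$. ∎

### Part (d)

We use the circuit decomposition [St, Lemmas 4.9 and 4.10]. It states that every integer vector $y\in\ker A$ is a combination $\sum_t\theta_tc^t$, with all $\theta_t>0$, of at most $k$ integer vectors $c^t\in\ker A$. The entries of each $c^t$ have absolute value at most $\Delta$, and each nonzero entry has the sign of the corresponding entry of $y$.

The next lemma adapts the proximity argument of [CGST]. It also holds for $m=1$, with $\Delta=\max_j a_j$.

**Lemma 8.** Every factorization $z$ of a critical element $\lambda$ has all entries at most $k\Delta$.

*Proof.* Suppose $z_j>k\Delta$, and decompose $y=z-w^j(\lambda)$. Since $y_j=z_j>k\Delta$, some term $\theta c$ has $c_j>0$ and $\theta>1$. Whenever $c_l<0$,
$$|c_l|<\theta|c_l|\le w^j_l-z_l\le w^j_l.$$
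So $w^j+c$ is a factorization of $\lambda$ whose support contains $F_j\cup\{j\}$, a contradiction. ∎

Take $i=1$. For $j\ne1$ and $T\in\{1,2,4,\dots\}$, let $X_{j,T}$ be the set of $\lambda\in X$ such that $u^1_j$ is a largest coordinate of $u^1$ and $T\le u^1_j+1<2T$. By Lemma 8, the sets with $T\le k\Delta+1$ cover $X$.

By Lemmas 4 and 6, the points
$$Av+ca_1\qquad(\lambda\in X_{j,T},\ v\in B_{\{j\}}(\lambda),\ c=0,\dots,T-1)$$
are distinct. This gives at least $T^2|X_{j,T}|$ integer points in $A[0,2T]^k$.

Choose $m$ columns of $A$ with determinant $\pm\Delta$. By Cramer's rule, every column of $A$ has coordinates in $[-1,1]$ in this basis. So every point of $A[0,2T]^k$ has coordinates in $[-2kT,2kT]$. The lattice spanned by the basis has $\Delta$ cosets in $\mathbb Z^m$, and each coset contains at most $(4kT+1)^m$ such points.

Therefore $|X_{j,T}|\ll\Delta T^{m-2}$. Summing over $j$ and over the powers of two $T\le k\Delta+1$ proves (d). ∎

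## 4. Constructions

As in Bresinsky's examples, the generators come in two blocks. Write $[k]=U\sqcup V$ with $|U|=s\ge2$ and $|V|=t\ge2$. For $0\le q<s$ and $0\le p<t$, let
$$\Gamma_{p,q}=\{F\subseteq[k]:\ |F\cap V|\le p\ \text{ or }\ |F\cap U|\le q\}.$$

**Lemma 9.** $\widetilde H_{p+q}(\Gamma_{p,q};K)\ne0$.

*Proof.* The two conditions define two cones whose union is $\Gamma_{p,q}$. Their intersection is the join of the $(q-1)$-skeleton of the simplex on $U$ and the $(p-1)$-skeleton of the simplex on $V$. Here the $(-1)$-skeleton is $\{\emptyset\}$.

These skeleta have reduced homology of dimensions $\binom{s-1}{q}$ and $\binom{t-1}{p}$ in degrees $q-1$ and $p-1$. So their join has nonzero reduced homology in degree $p+q-1$. The Mayer–Vietoris sequence of the augmented chain complexes gives the claim. ∎

Every $i\in\{1,\dots,k-1\}$ has the form $p+q+1$. So by (1), if each $\Gamma_{p,q}$ occurs as $\Sigma(\lambda)$ for at least $M$ elements $\lambda$, then $\beta_i(S)\ge M$ for all these $i$.

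### 4.1 Numerical semigroups

For integers $T\ge k^2$ and $1\le Y\le T^{s-2}$, define the mixed-radix set
$$G(s,T,Y)=\{0,g_1,\dots,g_{s-1}\},\qquad g_j=j\cdot\min(T^{j-1},Y).$$
We have $g_1=1$, $g_j<g_{j+1}\le2Tg_j$ and $g_{s-1}=(s-1)Y$. The elements sum to at most $s^2Y/2\le TY/2$.

The greedy expansion of an integer in $[0,3TY]$ uses each $g_j$ at most $3T$ times. Padding with zeros gives the following property.

$(*)$ For every $\ell\ge3kT-k$, each integer in $[0,3TY]$ is a sum of exactly $\ell$ elements of $G(s,T,Y)$, with repetition allowed.

**Proposition 10.** Let $G=G(s,T,Y)$ and $G'=G(t,T',Y')$, where $s+t=k$ and $TY=T'Y'=M$. Let $P\ge3kT'$ and $Q\ge3kT$ be coprime. Let $a,b$ be positive integers with
$$\delta:=Pb-Qa\in\{0,1\},\qquad a>3kP(QY+PY').$$
Then $(a+G)\cup(b+G')$ generates a numerical semigroup $S$ of embedding dimension $k$, and $\beta_i(S)\ge M$ for $1\le i\le k-1$.

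*Proof.* Index $a+G$ by $U$ and $b+G'$ by $V$. Call the elements of $G$ and $G'$ *offsets*. If a factorization uses $x$ generators from $U$ and $y$ from $V$, counted with multiplicity, define its *weight* to be $Px+Qy$.

**Step 1: if one factorization of $\lambda$ has weight at most $3PQ$, then all its factorizations have that weight.** Any factorization gives $\lambda=xa+yb+\omega$, where $\omega\ge0$ is the sum of its offsets. We have $\omega+y\le k(xY+yY')$, so
$$P\lambda=(Px+Qy)a+(\delta y+P\omega),\qquad0\le\delta y+P\omega\le kP(xY+yY').$$
Hence every weight is at most $\lfloor P\lambda/a\rfloor$. If the weight is at most $3PQ$, then $x\le3Q$ and $y\le3P$. In that case $\delta y+P\omega<a$, and the weight equals $\lfloor P\lambda/a\rfloor$. These two facts prove the claim.

**Step 2: the generators are minimal.** Since $P,Q\ge2$ are coprime, weight $P$ forces $(x,y)=(1,0)$, and weight $Q$ forces $(x,y)=(0,1)$. By Step 1, the $k$ generators are distinct and none is a sum of others. They include $a$ and $a+1$, so $S$ is a numerical semigroup.

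**Step 3: the complexes.** Fix $0\le p<t$ and $0\le q<s$. For an integer $r$ with $2M<r\le3M$, put
$$\lambda=(Q+q)a+pb+r=qa+(P+p)b+(r-\delta).$$
We claim that $\Sigma(\lambda)=\Gamma_{p,q}$. For $F\subseteq[k]$, let $\sigma_F\le M$ be the sum of the offsets of the generators in $F$.

Suppose $|F\cap V|\le p$. Take each generator in $F$ once, and take $p-|F\cap V|$ further copies of $b$. By $(*)$, we can add $Q+q-|F\cap U|$ generators from $U$ whose offsets sum to $r-\sigma_F$. The result is a factorization of $\lambda$, so $F\in\Sigma(\lambda)$.

Suppose instead $|F\cap U|\le q$. The same argument applies with the blocks exchanged, using the second expression for $\lambda$ and the fact that $0\le r-\delta-\sigma_F\le3M$. So $\Gamma_{p,q}\subseteq\Sigma(\lambda)$.

These factorizations have weight $P(Q+q)+Qp\le3PQ$. By Step 1 and coprimality, every factorization of $\lambda$ has
$$(x,y)=(Q+q-jQ,\ p+jP)$$
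for some integer $j$. Since $p<P$ and $q<Q$, only $j=0$ and $j=1$ are possible. Thus $y=p$ or $x=q$, which gives $\Sigma(\lambda)\subseteq\Gamma_{p,q}$.

There are $M$ choices of $r$, so Lemma 9 finishes the proof. ∎

**Corollary 11.** Let $s+t=k$ with $s,t\ge2$. Let $e,E,\alpha,\alpha'$ be integers with
$$1\le e\le E,\qquad\frac e{s-1}\le\alpha\le e,\qquad\frac e{t-1}\le\alpha'\le e.$$
There is a parametric family of numerical semigroups of embedding dimension $k$ with $s$ generators of degree $E+\alpha'$ and $t$ generators of degree $E+\alpha$, such that $\beta_i(S_n)\ge n^e$ for $1\le i\le k-1$.

*Proof.* Put $\nu=n+k^2$ and
$$T=\nu^\alpha,\quad Y=\nu^{e-\alpha},\quad T'=\nu^{\alpha'},\quad Y'=\nu^{e-\alpha'},\quad M=\nu^e,$$
$$P=3kT',\quad Q=3kT+1,\quad a=21k^2\nu^EP,\quad b=21k^2\nu^EQ.$$
Then $Y\le T^{s-2}$, $Y'\le T'^{\,t-2}$ and $\delta=0$. Every prime dividing $P$ divides $Q-1$, so $P$ and $Q$ are coprime. Also
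$$3k(QY+PY')\le3k(6k+1)M<21k^2\nu^E.$$
So Proposition 10 applies. The offsets are polynomials in $n$ of degree less than $e$, so the generators have the stated degrees. ∎

For example, take $k=6$, $\nu=n+36$, $a=13608\nu^3$ and $b=a+756\nu^2$. The cubic family
$$\langle a,\ a+1,\ a+2\nu,\ b,\ b+1,\ b+2\nu\rangle$$
has $\beta_1,\dots,\beta_5\ge\nu^2$.

### 4.2 Affine semigroups

**Proposition 12.** Let $m\ge2$ and $k\ge2m$. There is a family of semigroups in $\mathbb N^m$, minimally generated by $k$ vectors whose coordinates are linear polynomials in an integer $H>2k$, with the following property. For all large $H$ and $1\le i\le k-1$,
$$\beta_i\gg H^{m(m-1)}.$$

*Proof.* Let $\mathbf e_1,\dots,\mathbf e_{m-1}$ be the standard basis of $\mathbb Z^{m-1}$, and put
$$G=\{0,\mathbf e_1,\dots,\mathbf e_{m-1}\},\qquad G'=G\cup\{c\,\mathbf e_1:2\le c\le k-2m+1\}.$$
Work in $\mathbb Z^{m+1}$ with coordinates $z_0,\dots,z_m$. Take the $m$ vectors $(1,g,1)$ for $g\in G$, indexed by $U$. Take the $k-m$ vectors $(1,g,0)$ for $g\in G'$, indexed by $V$. Call $g$ the offset.

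Define $\pi:\mathbb Z^{m+1}\to\mathbb Z^m$ by
$$\pi_1(z)=Hz_0-z_1,\qquad\pi_l(z)=\pi_1(z)+Hz_{l-1}-z_l\quad(2\le l\le m).$$
Its kernel is generated by $(1,\gamma,Q)$, where $\gamma=(H,\dots,H^{m-1})$ and $Q=H^m$.

Let $S$ be generated by the images of the $k$ vectors. These images are distinct and have positive coordinates. Their first coordinates lie in $(H/2,H]$, so they generate $S$ minimally.

Fix $p,q$ as in Lemma 9. Let $r\in\mathbb Z^{m-1}$ have all its coordinates in $[Q/(4m),\,Q/(2m)]$, and put
$$\lambda=\pi(Q+q+p,\ r,\ Q+q).$$
Different $r$ give different $\lambda$, so there are $\gg Q^{m-1}$ such elements.

Consider a sum of $x$ generators from $U$ and $y$ generators from $V$, with offset sum $\omega$. Its value is $\pi(x+y,\omega,x)$. This equals $\lambda$ exactly when, for some $j\in\mathbb Z$,
$$x=Q+q-jQ,\qquad y=p+j(Q-1),\qquad\omega=r-j\gamma.$$
Nonnegativity forces $j\in\{0,1\}$, so $y=p$ or $x=q$. Hence $\Sigma(\lambda)\subseteq\Gamma_{p,q}$.

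Conversely, let $F\in\Gamma_{p,q}$ have offset sum $\sigma_F$. Take $j=0$ if $|F\cap V|\le p$, and $j=1$ otherwise. For large $H$, the vector $r-j\gamma-\sigma_F$ is nonnegative and has coordinate sum at most $Q/2$. So it is a sum of exactly $\ell$ elements of $G\subseteq G'$ for every $\ell\ge Q-1-k$.

Take each generator in $F$ once. If $j=0$, use the generator in $V$ with offset $0$ to reach $y=p$. Then add generators from $U$ to reach $x=Q+q$ and $\omega=r$. If $j=1$, exchange the blocks to reach $x=q$, $y=Q-1+p$ and $\omega=r-\gamma$. In both cases $F\in\Sigma(\lambda)$.

Thus $\Sigma(\lambda)=\Gamma_{p,q}$, and Lemma 9 applies. ∎

These matrices have rank $m$ and $\Delta\ll H^m$. So the exponent in Theorem 2(d) is optimal for $k\ge2m$.

## 5. Proofs of Theorems 1 and 3

### Theorem 1: upper bounds

By [BGW, Theorem 1.5], $\beta_i(S_n)$ is eventually quasi-polynomial. If its degree is $D\ge1$, then it is at least a positive constant times $n^D$ along an infinite arithmetic progression. So an estimate $\beta_i(S_n)=O(n^\theta\log^Cn)$ with $\theta\ge0$ implies that the degree is at most $\lfloor\theta\rfloor$. Note also that
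$$\lfloor d(1-1/c)\rfloor=d-\lceil d/c\rceil.$$

The upper bounds in Theorem 1(a), (b) and (c) now follow from Theorem 2(b), (a) and (c), respectively. In (c) we use that the $j$-th smallest generator is $O(n^{d_j})$.

For (d), delete rows of the generator matrix until it has full row rank $\rho\le m$. This changes neither its kernel nor the Betti numbers. If $\rho\ge2$, apply Theorem 2(d) with $\Delta=O(n^{\rho d})$. If $\rho=1$, apply Theorem 2(a). In all cases $\beta(S_n)=O(n^{m(m-1)d}\log n)$.

### Theorem 1: lower bounds

Part (d) follows from Proposition 12 with $H=n^d+2k+1$.

In (a)–(c), let $e$ be the claimed maximum. If $e=0$, take $\langle N,N+1,\dots,N+k-1\rangle$ with $N=n^d+k$, or with $N=n+k$ in case (c). Its semigroup ring has projective dimension $k-1$, so $\beta_i\ge1$.

Let $e\ge1$. For integers $c\ge2$,
$$e\le d-\lceil d/c\rceil\iff e+\lceil e/(c-1)\rceil\le d,\tag{4}$$
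since both sides are equivalent to $ec\le d(c-1)$. We apply Corollary 11 as follows.

**(a)** Here $h=\lfloor k/2\rfloor\ge2$. Take $s=h$, $t=k-h$, $\alpha=\alpha'=\lceil e/(h-1)\rceil$ and $E=d-\alpha$. By (4), $E\ge e$. All generators have degree exactly $d$.

**(b)** Here $k\ge4$. Take $s=2$, $t=k-2$, $\alpha=e$, $\alpha'=\lceil e/(k-3)\rceil$ and $E=d-\alpha'$. By (4), $E\ge e$. The first two generators have degree $d$.

**(c)** Take $s$ attaining the maximum, and put $t=k-s$, $\alpha=\lceil e/(s-1)\rceil$, $\alpha'=\lceil e/(t-1)\rceil$ and $E=e$. By (4), the first $s$ generators have degree at most $d_1$, and the others have degree at most $d_{s+1}$. ∎

### Theorem 3

The upper bound is Theorem 2(a). For the lower bound, let $\varepsilon>0$ be small in terms of $k$, and let $N$ be large. We apply Proposition 10 with $s=2$, $t=k-2$, $a=N$ and
$$T'=\lfloor\varepsilon N^{1/(k-2)}\rfloor,\qquad Y'=T'^{\,k-4},\qquad T=M=T'^{\,k-3},\qquad Y=1.$$

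By Bertrand's postulate, the interval $(3kT',\,2^k\cdot3kT']$ contains $k$ distinct primes. Their product exceeds $T'^{\,k}>N$, so one of them, $P$, does not divide $N$. Choose $Q$ with
$$QN\equiv-1\pmod P,\qquad3kT+P\le Q<3kT+2P,$$
and put $b=(QN+1)/P$. Then $P$ and $Q$ are coprime, $\delta=1$, and $b>N$. Finally,
$$3kP(QY+PY')\ll T'^{\,k-2}\le\varepsilon^{k-2}N,$$
so the left side is less than $N$ when $\varepsilon$ is small.

Proposition 10 gives a numerical semigroup of embedding dimension $k$ and multiplicity $N$ with $\beta_i\ge M\gg N^{1-1/(k-2)}$. ∎

## 6. Concluding remarks

**The other invariants in [BGW, Theorem 1.2(2)].** For generators of degree at most $d$, with $k$ unrestricted, the largest degrees of the invariants other than the type are elementary. We record them for completeness and claim no novelty.

Let $a_1\le\dots\le a_k$ generate a numerical semigroup. The set $D_1$ is downward closed and maps bijectively onto the Apéry set. So the $i$-th Apéry element is at most $(i-1)a_k$ and has degree at most $d$. It follows that the Frobenius number, the genus and the number of fundamental gaps are at most $a_1a_k$, and have degree at most $2d$.

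These degrees are attained by $\langle N,N+1\rangle$ with $N=n^d+2$ (for Apéry elements, when $i\ge2$). Indeed, this semigroup has $\asymp N^2$ gaps above half its Frobenius number, and all such gaps are fundamental.

Any two factorizations of an element are joined by a chain of minimal relations. By Lemma 8, each step changes the length by at most $k^2a_k$. So the size of the delta set has degree at most $d$.

This is attained by $\langle2N,3N,12N+1\rangle$. For $0\le j\le2N$, a factorization of $N(12N+1+6j)$ uses the last generator either $N$ times or not at all. The longest factorization of the first kind has length $N+3j$, and the shortest of the second kind has length $4N+2j+1$. So the delta set contains $3N+1-j$ for all these $j$.

**What remains open.** We do not know whether the logarithms in Theorem 2 can be removed; they do not affect the degrees. We have not determined whether Theorem 1(c) holds for all $\beta_i$, although our lower bound does. We have also not found the sharp degree in Theorem 1(d) when $k<2m$.

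## References

[BGW] T. Bogart, J. Goodrick, K. Woods, *Periodic behavior in families of numerical and affine semigroups via parametric Presburger arithmetic*, arXiv:1911.09136.

[Br] H. Bresinsky, *On prime ideals with generic zero $x_i=t^{n_i}$*, Proc. Amer. Math. Soc. 47 (1975).

[BH] W. Bruns, J. Herzog, *Semigroup rings and simplicial complexes*, J. Pure Appl. Algebra 122 (1997).

[Ch] K. Chomicz, *The type and cardinality of minimal presentations of numerical semigroups with embedding dimension four*, arXiv:2609.04000.

[CGST] W. Cook, A. Gerards, A. Schrijver, É. Tardos, *Sensitivity theorems in integer linear programming*, Math. Programming 34 (1986).

[ERV] J. Elias, L. Robbiano, G. Valla, *Number of generators of ideals*, Nagoya Math. J. 123 (1991).

[EHOOP] C. Elmacioglu, K. Hilmer, C. O'Neill, M. Okandan, H. Park-Kaufmann, *On the cardinality of minimal presentations of numerical semigroups*, Algebraic Combinatorics 7 (2024).

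[KO] F. Kerstetter, C. O'Neill, *On parametrized families of numerical semigroups*, arXiv:1909.04281.

[Mo] A. Moscariello, *On the type of an almost Gorenstein monomial curve*, J. Algebra 456 (2016).

[MS1] A. Moscariello, A. Sammartano, *On minimal presentations of numerical monoids*, arXiv:2405.19810.

[MS2] A. Moscariello, A. Sammartano, *Open problems on relations of numerical semigroups*, arXiv:2406.00790 (2026 version).

[SS] H. Scarf, D. Shallcross, *The Frobenius problem and maximal lattice free bodies*, Math. Oper. Res. 18 (1993).

[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[Va] G. Valla, *On the Betti numbers of perfect ideals*, Compositio Math. 91 (1994).

[Vu] T. Vu, *Periodicity of Betti numbers of monomial curves*, arXiv:1304.1659.
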